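\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm,cite}

\makeatletter
\renewcommand{\@seccntformat}[1]{{\csname the#1\endcsname}.\hspace{.5em}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pf}{\noindent{\it Proof.} }
\renewcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Rigidity of $q$-congruences of Ramanujan type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\small{\bf Abstract.}}
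Starting from congruences of Guo and Zeng, we show that one cyclotomic factor can force a supercongruence.
Let $S_n(q)$ be the sum of the first $n$ terms of a $q$-hypergeometric deformation, convergent or not,
of a series shaped like Ramanujan's series for $1/\pi$.
If the cyclotomic polynomial $\Phi_p(q)$ divides $S_p(q)$ for all large primes $p$, then
\begin{align*}
S_{Mn}(q)\equiv \Lambda_n(q)\,S_M(q^{n^2}) \pmod{\Phi_n(q)^3}
\end{align*}
for all $M\geq1$ and all $n$ prime to an explicit integer, with $\Lambda_n(q)$ independent of $M$.
No summation formula or auxiliary parameter is needed.
Both properties are equivalent to a relation among the Taylor coefficients of the summand at $q=1$.
For series of $1/\pi^m$ type, this relation gives the congruence modulo $\Phi_n(q)^{2m+1}$.
We verify it for a $q$-analogue of one of Guillera's series for $1/\pi^2$.

\section{Introduction}

Many congruences for truncated hypergeometric series come from congruences between rational functions of $q$.
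An early example, due to Guo and Zeng \cite{GZeng}, is
\begin{align}
\sum_{k=0}^{n-1}(-1)^kq^{-\binom{k+1}{2}}{2k\brack k}_q
\equiv \left(\frac{n}{5}\right) q^{-\lfloor n^4/5\rfloor} \pmod{\Phi_n(q)}. \label{eq:gzeng}
\end{align}
If $S_n(q)$ stands for the left-hand side, they also deduced from the $q$-Lucas theorem that
\begin{align}
S_{Mn}(q)\equiv S_n(q)S_M(1) \pmod{\Phi_n(q)}. \label{eq:lucas}
\end{align}
We write $[n]=[n]_q=(1-q^n)/(1-q)$, $(x;q)_k=\prod_{i<k}(1-xq^i)$ and $(x)_k=\prod_{i<k}(x+i)$,
and ${n\brack k}_q$ is the Gaussian coefficient.
Two rational functions are congruent modulo a polynomial if it divides, in $\Q[q]$, the reduced numerator of their difference.

Later work has centred on $q$-analogues of the supercongruences that Van Hamme \cite{VH} and Zudilin \cite{Zu09}
attached to Ramanujan's series
\begin{align}
\sum_{k=0}^\infty (a+bk)\frac{(\frac12)_k(s)_k(1-s)_k}{k!^3}z^k,
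\qquad s\in\{\tfrac12,\tfrac13,\tfrac14,\tfrac16\},\quad b\neq0. \label{eq:ram}
\end{align}
Guo and Zudilin \cite{GZ19} proved, for instance, that if $\gcd(n,6)=1$ then
\begin{align*}
\sum_{k=0}^{n-1}\frac{(q;q^2)_k^2 (q;q^2)_{2k}}{(q^2;q^2)_{2k}(q^6;q^6)_k^2}[8k+1]q^{2k^2}
\equiv \left(\frac{-3}{n}\right)q^{(1-n)/2}[n] \pmod{[n]\Phi_n(q)^2}.
\end{align*}
In their method of creative microscoping, the first factor $\Phi_n(q)$ comes from a radial limit.
The other two come from a summation formula with an extra parameter, which has to be found for each series.
Dwork-type extensions were obtained in this way in \cite{GZ21}, and Li and Wang \cite{LW} have just treated the last
entry of Van Hamme's list. Au \cite{Au} has constructed many $q$-analogues of series for $1/\pi^m$
and suggested using them to prove supercongruences.

Our aim is to show that the first factor already implies the other two.
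Let $S_n(q)=\sum_{k<n}t_k(q)$, where $t_k(q)$ is a deformation of the summand of \eqref{eq:ram}
of the general kind defined in Section~\ref{sec:roots}, and suppose that $z<1$ or that $z$ is a CM point.
Our main result, Theorem~\ref{thm:main}, says that if
\begin{align}
S_p(q)\equiv0\pmod{\Phi_p(q)}\quad\text{for all large primes $p$}, \label{eq:hyp}
\end{align}
then, for every $n>1$ prime to an explicit integer, there is a multiple $\Lambda_n(q)$ of $\Phi_n(q)$ such that
\begin{align}
S_{Mn}(q)\equiv \Lambda_n(q)S_M(q^{n^2}) \pmod{\Phi_n(q)^3}\qquad(M\geq1). \label{eq:concl}
\end{align}
When $t_0(q)=1$ one may take $\Lambda_n(q)=S_n(q)$, so this is \eqref{eq:lucas} to the third order.
Moreover, a closed form for $S_p(q)$ modulo $\Phi_p(q)^2$ determines every $\Lambda_n(q)$.

The link between \eqref{eq:hyp} and \eqref{eq:concl} is a property of the Taylor expansion at $q=1$, which we call purity.
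For $|z|<1$ it means that every termwise derivative of $\sum_k t_k(q)$ at $q=1$ is a rational multiple of \eqref{eq:ram}.
Thus a congruence also yields evaluations of infinite series, which reverses the direction of \cite{GZ19}.
For series of $1/\pi^m$ type, purity implies \eqref{eq:concl} modulo $\Phi_n(q)^{2m+1}$, although for $m\geq2$ we cannot
derive purity from divisibility. We check it directly for
\begin{align}
t_k(q)=\frac{(-1)^kq^{k^2}(1+q)(q;q^2)_k^6}{(q^2;q^2)_{2k}(q^2;q^2)_k^4}
\left([2k][4k+1]+\frac{q^{2k}[2k+1]^2}{1+q^{2k+1}}\right), \label{eq:guil}
\end{align}
which deforms Guillera's series $\sum_k(20k^2+8k+1)(-\frac14)^k(\frac12)_k^5/k!^5=8/\pi^2$ (see \cite{Gui}).
For $n>1$ with $\gcd(n,30)=1$, this gives
\begin{align}
S_{Mn}(q)\equiv q^{(1-n^2)/2}\,\frac{1+q}{1+q^{n^2}}\,\frac{[n^2]^2}{n^2}\,S_M(q^{n^2})\pmod{\Phi_n(q)^5}. \label{eq:guil5}
\end{align}

The comparison of $q$ with $q^{n^2}$ occurs in the work of Clark \cite{Clark} and Straub \cite{Straub}, and Zudilin \cite{Zu20} used it for the
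truncated sums attached to rigid Calabi--Yau threefolds. Our proof continues the expansion at $q=1$ to other roots of unity $p$-adically,
through a form of Dwork's operator \cite{Dwork}. Gluing such expansions by Frobenius is the idea behind the Habiro ring
of Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ}, and our count of zeros is modelled on the theory of Wach modules \cite{Berger}.
No result of these theories is used.

Section~\ref{sec:roots} contains the definitions and the formal expansions, and Section~\ref{sec:padic} the $p$-adic tools.
We derive congruences from purity in Section~\ref{sec:higher} and purity from \eqref{eq:hyp} in Section~\ref{sec:main}.
Section~\ref{sec:guil} is devoted to \eqref{eq:guil5}, and we close with three questions.

\section{Expansions at roots of unity\label{sec:roots}}

Let $m\geq0$ and $r=2m+1$. Let $\alpha_1,\dots,\alpha_r\in\Q\cap(0,1)$ be permuted modulo $1$ by multiplication by any integer
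prime to their denominators. Put $\alpha(k)=\prod_i(k+\alpha_i)$, so that
\begin{align}
\alpha(-k)=-\alpha(k-1). \label{eq:sym}
\end{align}
Take integers $\kappa,a_i,e_i$ and $d_i\geq1$, and a sign, and consider
\begin{align*}
R(x,q)=\pm x^\kappa\prod_{i}(1-q^{a_i}x^{d_i})^{e_i},\qquad\text{where}\quad
\prod_i\Bigl(k+\frac{a_i}{d_i}\Bigr)^{e_i}=\frac{\alpha(k)}{(k+1)^r}.
\end{align*}
In particular $\sum_ie_i=0$. Put $\beta_i=a_i/d_i$, $N=2\prod_i d_i$ and $z=\pm\prod_i d_i^{e_i}$, with the same sign.
We always assume $z\neq1$. Cancelling common factors gives
\begin{align}
R(x,q)=\pm x^\kappa\prod_i[d_i]_{q^{\beta_i}x}^{\,e_i}\cdot\prod_{i=1}^r\frac{1-q^{\alpha_i}x}{1-qx}. \label{eq:fact}
\end{align}
Let $B_k(q)=\prod_{i<k}R(q^i,q)$ and $c_k=B_k(1)=z^k\prod_i(\alpha_i)_k/k!^r$.
Let $P\in\Q[x^{\pm1},q^{\pm1}]$ lie in the $m$th power of the ideal $(x-1,q-1)$, and put
\[
t_k(q)=\frac{P(q^k,q)}{(1-q)^m}B_k(q),\qquad S_n(q)=\sum_{k=0}^{n-1}t_k(q),\qquad
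T_n(j;q)=\sum_{l=0}^{n-1}t_{nj+l}(q).
\]
Then $t_k(1)=w(k)c_k$ for a polynomial $w$ of degree at most $m$.
We call $t_k(q)$ a {\it term of order $m$} if $\deg w=m$.
Factors such as $(-q^a;q^d)_k$ and $(q^a;q^d)_{2k}$ are covered by this definition.
A prime $p$ is {\it good} if $p>\max(3,r)$ and $p$ divides neither $N$ nor the numerator of $z-1$.
A positive integer is good if all its prime factors are. For good $p$ we have $c_k\in\Z_p$, because $(\alpha_i)_k/k!\in\Z_p$.

Define
\[
(\nabla g)(k)=z\alpha(k)g(k+1)-k^rg(k).
\]
Then $(\nabla g)(k)c_k$ telescopes:
\begin{align}
\sum_{k=0}^{M-1}(\nabla g)(k)c_k=M^rg(M)c_M. \label{eq:tele}
\end{align}
The polynomial $\nabla k^i$ has degree $i+r$ and leading coefficient $z-1$. Hence every polynomial $F$ is uniquely of the form
$\nabla g+\red F$ with $\deg\red F<r$. We apply $\red$ to power series in $h$ coefficient by coefficient.

The quotient of $R(e^{hk},e^h)$ by $z\alpha(k)/(k+1)^r$ lies in $1+h\Q[k][[h]]$.
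Summing logarithms, we see that the same holds for $B_k(e^h)/c_k$. We may therefore define
\[
\Omega(h)=\red\frac{t_k(e^h)}{c_k}=\sum_{i\geq0}\omega_ih^i,\qquad \omega_0=w.
\]
The term is {\it pure} if $\Omega(h)=f(h)w$ for some $f\in\Q[[h]]$. This says that each Taylor coefficient of $t_k(q)$ at $q=1$
is a rational multiple of $t_k(1)$ plus a telescoping term.

Let $n$ be prime to $N$. For $\beta\in\Z[1/N]$ there is a unique $l\in\{0,\dots,n-1\}$ such that $\beta'=(\beta+l)/n$ lies in $\Z[1/N]$.
The map $\beta\mapsto\beta'$ permutes the $\alpha_i$ and fixes $1$. Consequently
\begin{align}
\prod_i(j+\beta_i')^{e_i}=\frac{\alpha(j)}{(j+1)^r}. \label{eq:dash}
\end{align}
Let $\zeta$ be a primitive $n$th root of unity and $q=\zeta e^h$. If the denominator of $\beta$ is prime to $n$, then $q^\beta$ means
$\zeta^\beta e^{\beta h}$, where $\zeta^\beta$ is taken among the $n$th roots of unity. We shall work in the ring
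\[
\cD=\Q(\zeta)[[h,hj]]=\Bigl\{\sum_{i\geq0}D_i(j)h^i:\ D_i\in\Q(\zeta)[j],\ \deg D_i\leq i\Bigr\}.
\]

\begin{lem}\label{lem:block}
Let $n>1$ be prime to $N$ and $q=\zeta e^h$. There is $D\in\cD$ such that $T_n(j;q)=B_j(q^{n^2})D(j,h)$ for all integers $j\geq0$.
\end{lem}
\pf Put $X=q^{nj}=e^{nhj}$ and
\[
\Theta(j)=\frac{\prod_{l<n}R(q^lX,q)}{R(X^n,q^{n^2})}.
\]
For each $i$, the factors $1-q^{a_i+d_il}X^{d_i}$ are units of $\cD$, except for one, which is $h(j+\beta_i')$ times a unit.
The $i$th factor of the denominator is $h(j+\beta_i)$ times a unit. By \eqref{eq:dash}, $\Theta$ is a unit of $\cD$.
If we set $h=0$ while keeping $hj$ fixed, $\Theta$ becomes $1$, because $n$ is odd and $\prod_{l<n}(1-\zeta^{a+dl}X^d)=1-X^{dn}$.
Hence $\log\Theta\in h\cD$. Summation over an interval raises the degree in $j$ by one, so
\[
\frac{B_{nj}(q)}{B_j(q^{n^2})}=\exp\sum_{i<j}\log\Theta(i)\in\cD.
\]
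Finally, for $l<n$ the quotient
\begin{align}
\frac{t_{nj+l}(q)}{B_{nj}(q)}=\frac{P(q^lX,q)}{(1-q)^m}\prod_{i<l}R(q^iX,q) \label{eq:partial}
\end{align}
lies in $\cD$, since by \eqref{eq:fact} all its denominators are units.
\qed

We can now put $\Omega_\zeta(h)=\red\bigl(T_n(j;\zeta e^h)/c_j\bigr)$. For $\zeta=1$ this is $\Omega(h)$.
The following observation will be used several times. If the lowest term of $D\in\cD$ is $D_ih^i$ and $i<r$, then
\begin{align}
\red\bigl(D\cdot B_j(e^{n^2h})/c_j\bigr)=D_ih^i+O(h^{i+1}),\qquad \deg D_i\leq i. \label{eq:lowest}
\end{align}

\begin{lem}\label{lem:line}
Suppose that $t_k(q)$ is pure, that $n>1$ is prime to $N$, and that $\Omega_\zeta(h)=f_\zeta(h)w$.
Put $\Lambda=f_\zeta(h)/f(n^2h)$. Then $\Lambda=O(h^m)$ and, for $q=\zeta e^h$ and all $M\geq1$,
\[
S_{Mn}(q)=\Lambda\, S_M(q^{n^2})+O(h^r).
\]
\end{lem}
\pf Since $\deg w=m$, Lemma~\ref{lem:block} and \eqref{eq:lowest} give $f_\zeta=O(h^m)$.
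Also $h^mt_j(q^{n^2})/B_j(q^{n^2})\in\cD$. Therefore
\[
T_n(j;q)-\Lambda\,t_j(q^{n^2})=B_j(q^{n^2})D'(j,h)\quad\text{with } D'\in\cD.
\]
After division by $c_j$, the left-hand side is killed by $\red$. So $D'=O(h^r)$ by \eqref{eq:lowest}. Now sum over $j<M$.
\qed

For a polynomial $F$, put $L_p(F)=\sum_{k<p}F(k)c_k$.

\begin{lem}\label{lem:modp}
Fix $i\geq0$. For all large primes $p$ we have $S_p(q)\in\Z_p[[q-1]]$, and the coefficient of $h^i$ in $S_p(e^h)$ is congruent to
$L_p(\omega_i)$ modulo $p^r$. If in addition $S_p(q)\equiv0\pmod{\Phi_p(q)}$, then $L_p(\omega_i)\equiv0\pmod p$.
\end{lem}
\pf The first assertion follows from \eqref{eq:fact}, as $[1],\dots,[p-1]$ are units of $\Z_p[[q-1]]$.
The second follows from \eqref{eq:tele} with $M=p$. Under the last hypothesis, Weierstrass division shows that $S_p(q)$ lies in
$\Phi_p(q)\Z_p[[q-1]]$, which is contained in the ideal $(p,(q-1)^{p-1})$.
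\qed

\noindent{\it Remark.} The summand of \eqref{eq:gzeng} is a term of order $0$, and all such terms are pure.
Lemma~\ref{lem:modp} and \eqref{eq:gzeng} show that each coefficient of $f(h)-e^{h/5}$ is divisible by all large primes.
Hence $f(h)=q^{1/5}$. The power of $q$ in \eqref{eq:gzeng} is thus already visible at $q=1$.

\section{A $p$-adic operator\label{sec:padic}}

Fix a good prime $p$, normalize $|p|=1/p$, and put
\[
\varpi=p^{-1/(p-1)},\qquad \eta=p^{-2/p},\qquad \varrho=p\eta.
\]
Then $|p|<\eta<\varpi$. Since $p>r+1$, we also have $\varrho^{m+1}>p^m$.
For $\sigma\geq1$, let $\cT_\sigma$ be the ring of power series in $j$ over $\C_p$ that converge for $|j|\leq\sigma$,
with its Gauss norm $\|\cdot\|_\sigma$. Let $V$ be the space of polynomials of degree less than $r$, with the norm $\|\cdot\|=\|\cdot\|_1$.

As $z-1$ is a unit, division by $\nabla$ preserves $\Z_p[j]$. So $\red$ extends to a map $\cT_1\to V$ of norm $1$ that kills $\nabla\cT_1$,
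and $F-\red F\in\nabla\cT_\sigma$ whenever $F\in\cT_\sigma$. Expanding $i^e$ in falling factorials gives
\begin{align}
\Bigl\|\sum_{i<j}i^e\Bigr\|_\sigma\leq \sigma^{e+1}p^{\lfloor\log_p(e+1)\rfloor}. \label{eq:sumbound}
\end{align}
Put $\gamma_l(s)=\prod_{i<l}z\alpha(s+i)/(s+i+1)^r$, so that $\gamma_l(k)=c_{k+l}/c_k$.

\begin{lem}\label{lem:theta}
There is $\theta\in\cT_\varrho$ of norm $1$, with coefficients in $\Q_p$, such that $\theta(j)=c_{pj}/c_j$ for all integers $j\geq0$.
It satisfies $\theta(j)\theta(-j)=1$.
\end{lem}
\pf We have $c_{pj}/c_j=\prod_{i<j}\Psi(i)$, where $\Psi(j)=\gamma_p(pj)/\gamma_1(j)$.
Since $\beta\mapsto\beta'$ permutes the $\alpha_i$, the function $\Psi(j)$ is $z^{p-1}$ times a product of quotients $(pj+b)/(pj+b^*)$
with $p$-adic units $b\equiv b^*\pmod p$. Thus the constant term of $\log\Psi$ lies in $p\Z_p$, and the coefficient of $j^e$ lies in
$(p^{e+1}/e)\Z_p$. For $e\geq1$ we have $v_p(e)+\lfloor\log_p(e+1)\rfloor\leq2e/p$.
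By \eqref{eq:sumbound}, $\sum_{i<j}\log\Psi(i)$ belongs to $\cT_\varrho$ and has norm at most $\eta<\varpi$. We take $\theta$ to be its exponential.
From \eqref{eq:sym} we get $\Psi(-j-1)=\Psi(j)$. Hence $\theta(j)\theta(-j)$ has period $1$, and so it is identically $1$.
\qed

For $F\in\cT_1$ define
\[
(\psi F)(j)=\theta(j)\sum_{l=0}^{p-1}F(pj+l)\gamma_l(pj).
\]
At integers $j\geq0$, this is $c_j^{-1}\sum_{l<p}F(pj+l)c_{pj+l}$. We have $\psi F\in\cT_\varrho$ and $\|\psi F\|_\varrho\leq\|F\|_1$.
Telescoping, together with $\theta(j+1)\gamma_1(j)=\theta(j)\gamma_p(pj)$, gives
\begin{align}
\psi(\nabla g)=\nabla\bigl(p^r\theta(j)g(pj)\bigr). \label{eq:commute}
\end{align}
Let $U\colon V\to V$ be $\red\circ\,\psi$. Then $\red\psi F=U\red F$ for $F\in\cT_1$. Moreover,
\begin{align}
\text{the coefficient of $j^i$ in $Uv$ has absolute value at most $\varrho^{-i}\|v\|$.} \label{eq:hodge}
\end{align}

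\begin{lem}\label{lem:pair}
There is a bilinear form on $V$ with $\br{UF,UG}=p^{2m}\br{F,G}$, such that $\br{j^a,j^b}$ lies in $\Z_p$,
vanishes for $a+b<2m$, and is a unit for $a+b=2m$.
\end{lem}
\pf Consider the Laurent series that converge on the circle $|j|=\varrho$, and let $\Res$ be the coefficient of $j^{-1}$.
It is invariant under the shift $\tau\colon j\mapsto j+1$. On this space $j^{-r}\nabla$ differs from $z-1$ by an operator of norm
less than $1$, so $\nabla$ is bijective. For $F,G\in\cT_\varrho$ put
\[
\widehat F=\nabla^{-1}F,\qquad \br{F,G}=\Res\widehat F(j)G(-j).
\]
By \eqref{eq:sym}, $\Res g(j)(\nabla G)(-j)=-\Res(\nabla g)(j)G(-j)$. Hence the form vanishes when either argument lies in $\nabla\cT_\varrho$,
and $\br{UF,UG}=\br{\psi F,\psi G}$. Solving for the coefficients one at a time shows that $\nabla^{-1}j^a$ lies in $j^{a-r}\Z_p[[1/j]]$
and has leading coefficient $1/(z-1)$. This proves the statements on monomials.

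Let $F,G\in V$. We first continue $\widehat F$ to the region
\[
\mathcal X=\{s\in\mathbb P^1(\C_p):\ |s-l|\geq\eta\text{ for all }l\in\Z\},
\]
which is the complement of $p$ open discs. Let $A=z\alpha(s)s^{-r}\tau$ act on the rigid analytic functions on $\mathcal X$.
Both $\tau^p-1$ and $\prod_{l<p}\alpha(s+l)(s+l)^{-r}-1$ have norm at most $|p|/\eta<1$.
Since $1-z^p$ is a unit, $1-A^p$ is invertible, and therefore so is $1-A$.
The required continuation is $\widehat F=-(1-A)^{-1}(F/s^r)$.

The computation that gave \eqref{eq:commute} now shows that $\nabla^{-1}\psi F=p^r\theta(j)\widehat F(pj)$ on $|j|=\varrho$.
With $s=pj$, Lemma~\ref{lem:theta} yields
\[
\br{\psi F,\psi G}=p^{r-1}\sum_{l=0}^{p-1}\Res_{|s|=\eta}\ \gamma_l(-s)\widehat F(s)G(l-s).
\]
By \eqref{eq:sym} we have $\gamma_l(-s)=\prod_{i=1}^{l}z\alpha(s-i)/(s-i)^r$.
Iterating $\nabla\widehat F=F$, we find that $\gamma_l(-s)\widehat F(s)-\widehat F(s-l)$ is a rational function whose poles are among $1,\dots,l$.
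It contributes no residue. The sum is therefore the total residue of $\widehat F(s)G(-s)$ around the $p$ omitted discs.
By the residue theorem, this is its coefficient of $s^{-1}$ at infinity, namely $\br{F,G}$.
\qed

Next we connect different roots of unity. Let $n=n_0p^a$ be prime to $N$, where $p\nmid n_0$, and fix a primitive $n_0$th root of unity $\xi\in\C_p$.
Let $\DD_n$ be the closed disc with centre $\xi$ whose radius is $|p|\varpi$ if $a=0$, and $p^{-1/\varphi(p^a)}$ if $a\geq1$.
It contains all the primitive $n$th roots of unity congruent to $\xi$, and $\DD_n\subset\DD_{np}$.

\begin{lem}\label{lem:glue}
There are analytic maps $W_n\colon\DD_n\to V$, bounded independently of $n$, such that $W_{np}=UW_n$ on $\DD_n$
and $W_n(\zeta e^h)=\Omega_\zeta(h)$ for every primitive $n$th root of unity $\zeta\in\DD_n$.
\end{lem}
\pf We show that $T_n(j;q)/c_j$ extends to an analytic function on $\{|j|\leq1\}\times\DD_n$, with a bound independent of $n$.
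Then $W_n=\red(T_n/c_j)$ has all the stated properties, because $T_{np}/c_j=\psi(T_n/c_j)$.

Write $q=\xi y$, and put $q^b=\xi^by^b$ for $b\in\Z[1/N]$. Let $L=\log q^n$ and $X=e^{Lj}$, so that $|L|\leq|p|\varpi$.
For the moment allow $|j|\leq1/\varpi$. Let $b\in\Z[1/N]$ and $d\in\Z$. If $n\mid b$, then
\begin{align}
1-q^bX^d=-L\,(b/n+dj)(1+u),\qquad |u|\leq|p|. \label{eq:res}
\end{align}
Otherwise let $b^*\in\{1,\dots,n-1\}$ be congruent to $b$ modulo $n$. Then $1-q^{b^*}$ is either a unit of norm $1$,
or such a unit times $1-y^{p^v}$ with $v<a$. In the second case $\Phi_{p^a}(y)$, which has norm $|p|$ on $\DD_n$, divides $(1-q^n)/(1-q^{b^*})$.
So in both cases this quotient is analytic, of norm at most $|p|$. Applying \eqref{eq:res} to $b-b^*$, we obtain
\begin{align}
1-q^bX^d=(1-q^{b^*})(1+u),\qquad |u|\leq|p|/\varpi. \label{eq:nonres}
\end{align}
In both formulas $u$ is analytic in $(j,q)$.

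Insert these formulas into $\prod_{l<n}R(q^lX,q)$. For each $i$, the exponents $a_i+d_il$ cover all classes modulo $n$.
Since $\sum_ie_i=0$, the factors $L$ and $1-q^{b^*}$ cancel. The factors $x^\kappa$ contribute $\exp\bigl(\kappa L(nj+\frac{n-1}2)\bigr)$.
By \eqref{eq:dash},
\[
\prod_{l<n}R(q^lX,q)=\gamma_1(j)\bigl(1+u(j,q)\bigr),\qquad |u|\leq|p|/\varpi<\varpi.
\]
For $\sigma=1$, the bound in \eqref{eq:sumbound} is at most $\varpi^{-e}$. Hence $\sum_{i<j}\log(1+u(i,q))$ is analytic for $|j|\leq1$,
of norm less than $\varpi$. Its exponential, which is $B_{nj}(q)/c_j$, is analytic of norm $1$.

It remains to bound \eqref{eq:partial} for $|j|\leq1$. The first factor is analytic and bounded in terms of $P$ alone:
either $1-q$ is a unit of norm $1$, or $\xi=1$ and $(q^lX-1)/(q-1)$ is analytic of norm at most $1$.
The factors $[d_i]$ in \eqref{eq:fact} are units of norm $1$. By \eqref{eq:res} and \eqref{eq:nonres},
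\[
1-q^bX=u_b\prod_{0\leq v\leq a,\ n_0p^v\mid b}\Phi_{p^v}(y),
\]
where $u_b$ has norm at most $1$, and is a unit of norm $1$ if $n\nmid b$. In the denominator $\prod_{i<l}(1-q^{i+1}X)^r$, no exponent is divisible by $n$,
and $\Phi_{p^v}(y)$ occurs $r\lfloor l/(n_0p^v)\rfloor$ times. In each of the $r$ products $\prod_{i<l}(1-q^{\alpha_\nu+i}X)$ of the numerator,
it occurs at least $\lfloor l/(n_0p^v)\rfloor$ times. So the quotient is analytic, of norm at most $1$.
\qed

\section{Congruences modulo $\Phi_n(q)^{2m+1}$\label{sec:higher}}

The decisive step is to show that purity makes $w$ an eigenvector of $U$.

\begin{lem}\label{lem:eigen}
If $t_k(q)$ is a pure term of order $m$ and $p$ is good, then $Uw=\varepsilon(p)p^mw$ with $\varepsilon(p)=\pm1$.
\end{lem}
\pf By Lemma~\ref{lem:pair}, $U$ is invertible and $\br{w,w}\neq0$. Put $v_a=U^aw$ and $\delta_a=\deg v_a$.
From $\br{v_a,v_a}=p^{2ma}\br{w,w}$ we get
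\begin{align}
\delta_a\geq m,\qquad \|v_a\|\geq C_1p^{-ma}. \label{eq:lower}
\end{align}
Here and below, the $C_i$ are positive constants independent of $a$.

Take $\xi=1$. By purity, $W_1=gw$ for an analytic function $g$ with $g(1)=1$. By Lemma~\ref{lem:glue} and the identity theorem,
$g$ extends to each disc $\DD_{p^a}$, and $W_{p^a}=gv_a$ there. Lemma~\ref{lem:block} and \eqref{eq:lowest} show that $g$ vanishes to order at least
$\delta_b$ at every primitive $p^b$th root of unity. So on $\DD_{p^a}$ we can write $g=g^*\prod_{b=1}^a\Phi_{p^b}^{\delta_b}$ with $g^*$ analytic.
The supremum norm on this disc is multiplicative, and the norm of $\Phi_{p^b}$ is $p^{-p^{b-a}}$. As $\Phi_{p^b}(1)=p$, it follows that
\[
1=|g(1)|\leq p^{-(\delta_1+\dots+\delta_a)}\sup|g^*|\leq p^{2r-(\delta_1+\dots+\delta_a)}\sup|g|.
\]
Since $\|v_a\|\sup|g|$ is bounded independently of $a$, we conclude that
\begin{align}
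\|v_a\|\leq C_2\,p^{-(\delta_1+\dots+\delta_a)}\leq C_2\,p^{-ma}. \label{eq:upper}
\end{align}
Comparison with \eqref{eq:lower} shows that $\delta_b=m$ for all $b$ from some $b_0$ on.

Let $Z$ be the span of the $v_b$ with $b\geq b_0$. Its elements have degree at most $m$. We have $UZ=Z$, and hence $w\in Z$.
The subspace $Z_0$ of elements of degree less than $m$ equals $\{v\in Z:\br{v,Z}=0\}$, so it is stable under $U$.
Suppose that $Z_0\neq0$, and choose $v\in Z_0$ with $\|v\|=1$ and $Uv=\mu v$. By \eqref{eq:upper}, $|\mu|\leq p^{-m}$.
The form is unimodular, so there is $v'\in V$ with $\|v'\|=1$ and $|\br{v,v'}|=1$.
Only the terms of $Uv'$ of degree greater than $m$ contribute to $\br{v,Uv'}$. By \eqref{eq:hodge},
\[
p^{-2m}=|\br{Uv,Uv'}|=|\mu|\,|\br{v,Uv'}|\leq p^{-m}\varrho^{-m-1}<p^{-2m},
\]
which is absurd. Hence $Z_0=0$ and $Z=\C_pw$. Lemma~\ref{lem:pair} shows that the eigenvalue is $\pm p^m$.
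\qed

We extend $\varepsilon$ to a completely multiplicative function on the good integers.

\begin{thm}\label{thm:higher}
Let $t_k(q)$ be a pure term of order $m$. For every good $n>1$ there is $\Lambda_n(q)\in\Q[q]$, divisible by $\Phi_n(q)^m$, such that
\begin{align}
S_{Mn}(q)\equiv\Lambda_n(q)S_M(q^{n^2})\pmod{\Phi_n(q)^{2m+1}}\qquad(M\geq1). \label{eq:super}
\end{align}
In particular $S_{Mn}(q)\equiv0\pmod{[n]^m}$. If $p>2r$ is good and $w\in\Z_p[k]$, then
\begin{align}
S_{Mp}(1)\equiv\varepsilon(p)p^mS_M(1)\pmod{(Mp)^{2m+1}\Z_p}. \label{eq:padic}
\end{align}
\end{thm}
\pf We claim that $\Omega_\zeta(h)$ is a multiple of $w$ whenever the order of $\zeta$ is good. For $\zeta=1$ this is purity.
Assume it for the order $n$, and let $\zeta$ have order $np$ with $p$ good. Embed $\Q(\zeta)$ in $\C_p$, and choose $\xi$ so that $\zeta\in\DD_{np}$.
The Taylor expansion of $W_n$ at a primitive $n$th root of unity in $\DD_n$ is a multiple of $w$, so $W_n$ takes its values in $\C_pw$.
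By Lemmas~\ref{lem:glue} and \ref{lem:eigen}, so does $W_{np}$, first on $\DD_n$ and then on $\DD_{np}$. This proves the claim.

The substitution $q=\zeta e^h$ identifies $\Q[q]/(\Phi_n(q)^r)$ with $\Q(\zeta)[h]/(h^r)$. Thus Lemma~\ref{lem:line} gives \eqref{eq:super}.
Applying it to each divisor $d>1$ of $n$ gives the divisibility by $[n]^m$.

Finally, $\psi w-\varepsilon(p)p^mw=\nabla g$, where $g$ arises from the terms of $\psi w$ of degree at least $r$.
Hence $\|g\|_1\leq\varrho^{-r}<p^{1-r}$. The coefficients of $g$ lie in $\Q_p$, so they lie in $p^r\Z_p$. Now \eqref{eq:tele} gives \eqref{eq:padic}.
\qed

The multiplier can be read off from a much weaker congruence. In the next hypothesis, $q^\lambda$ means $q^e$ for an integer $e\equiv\lambda\pmod p$.

\begin{thm}\label{thm:closed}
Let $t_k(q)$ be a pure term of order $m$. Let $\lambda\in\frac1{24}\Z$ and $\rho\in\Q[q]$ with $\rho(1)\neq0$. Suppose that
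\begin{align}
S_p(q)\equiv\pm\rho(q)q^\lambda[p]^m\pmod{\Phi_p(q)^{m+1}} \label{eq:weak}
\end{align}
for infinitely many primes $p$. Then, for every good $n>1$, congruence \eqref{eq:super} holds with
\begin{align}
\Lambda_n(q)=\varepsilon(n)\,q^{\lambda(1-n^2)}\,\frac{\rho(q)}{\rho(q^{n^2})}\left(\frac{[n^2]}{n}\right)^m. \label{eq:mult}
\end{align}
\end{thm}
\pf Put $q=e^h$, work modulo a fixed power of $h$, and take a large $p$ satisfying \eqref{eq:weak}.
By Weierstrass division, \eqref{eq:weak} holds in $\Z_p[[q-1]]$. Also $\Phi_p(q)/p\equiv h/(q-1)\pmod p$.
Together with Lemma~\ref{lem:modp} and \eqref{eq:padic}, this gives
\[
\varepsilon(p)w(0)f(h)\equiv p^{-m}S_p(q)\equiv\pm\rho(q)q^\lambda\Bigl(\frac{h}{q-1}\Bigr)^m\pmod p.
\]
Divide by the constant terms, which are units. The resulting congruence holds for infinitely many $p$, so it is an equality.
This is the case $n=1$ of the formula
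\begin{align}
\Omega_\zeta(h)=\varepsilon(n)\,\frac{\rho(q)}{\rho(1)}\,q^\lambda\Bigl(\frac{\log q^n}{q-1}\Bigr)^mw,\qquad q=\zeta e^h, \label{eq:fzeta}
\end{align}
where $\zeta$ has good order $n$ and $\log q^n=nh$. For good $p$, the right-hand side is analytic on the open disc $|q-\xi|<1$.
By Lemmas~\ref{lem:glue} and \ref{lem:eigen}, formula \eqref{eq:fzeta} therefore passes from $n$ to $np$, and so it holds for all good $n$.
The quotient $f_\zeta(h)/f(n^2h)$ of Lemma~\ref{lem:line} is then \eqref{eq:mult}.
\qed

\section{From $\Phi_p(q)$ to $\Phi_n(q)^3$\label{sec:main}}

Let $m=1$. The $\alpha_i$ are then $\frac12,s,1-s$ with $s\in\{\frac12,\frac13,\frac14,\frac16\}$, so the terms of order $1$ are
deformations of the summand of \eqref{eq:ram}. Put $x=(1-\sqrt{1-z})/2$. For these four values of $s$, let $E$ be, respectively, the elliptic curve
\begin{gather*}
Y^2=X(X-1)(X-x),\qquad Y^2+XY+\tfrac{x}{27}Y=X^3,\\
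Y^2=X(X^2+X+\tfrac x4),\qquad Y^2+XY=X^3-\tfrac{x}{432}.
\end{gather*}
We say that $z$ is a {\it CM point} if $E$ has complex multiplication. Let $\phi(x)=\sum_k(s)_k(1-s)_kx^k/k!^2$.
We recall three classical facts (see \cite{CDLNS}). First, Clausen's formula states that $\sum_kc_k=\phi(x)^2$ as power series, where $z=4x(1-x)$.
Second, $\pi\phi(x)$ is a period of $E$ up to an algebraic factor. Third, the truncation $\phi_p(x)$ of $\phi(x)$ to degrees below $p$ is,
up to sign, the Hasse invariant of $E$ modulo $p$.

\begin{lem}\label{lem:elkies}
Suppose that $z<1$ or that $z$ is a CM point. Then $p\mid L_p(1)$ for infinitely many primes $p$, and $p\nmid L_p(1)$ for infinitely many.
\end{lem}
\pf By the Lucas congruences for the two series, their truncations are congruent modulo $p$ to their $(1-p)$th powers.
Clausen's formula thus gives $L_p(1)\equiv\phi_p(x)^2\pmod p$ as polynomials in $x$.
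So a large prime $p$ divides $L_p(1)$ exactly when $E$ is supersingular above $p$.
In the CM case, both kinds of reduction occur infinitely often by Deuring's theorem. Otherwise the ordinary primes have density one \cite{Serre},
and $E$ is defined over a real number field. Elkies \cite{Elkies} proved that every elliptic curve over such a field has infinitely many supersingular primes.
\qed

\begin{lem}\label{lem:chud}
If $|z|<1$, the three numbers $\sum_kk^ic_k$ $(i=0,1,2)$ are linearly independent over $\Q$.
\end{lem}
\pf Chudnovsky \cite[Chapter 7]{Chud} proved that a nonzero period of an elliptic curve over $\overline\Q$ and the corresponding quasi-period,
each divided by $\pi$, are algebraically independent. Hence so are $\phi(x)$ and $\phi'(x)$. By Clausen's formula and the differential equation of $\phi$,
our three numbers arise from $\phi^2,\phi\phi',\phi'^2$ by an invertible triangular matrix with algebraic entries.
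\qed

We can now prove the main result of the paper.

\begin{thm}\label{thm:main}
Let $t_k(q)$ be a term of order $1$, and suppose that $z<1$ or that $z$ is a CM point. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $S_p(q)\equiv0\pmod{\Phi_p(q)}$ for all large primes $p$.
\item[\rm(ii)] The term $t_k(q)$ is pure.
\item[\rm(iii)] For every good $n>1$ there is $\Lambda_n(q)\in\Phi_n(q)\Q[q]$ such that
\[
S_{Mn}(q)\equiv\Lambda_n(q)S_M(q^{n^2})\pmod{\Phi_n(q)^3}\qquad(M\geq1).
\]
\end{itemize}
If $|z|<1$, they are also equivalent to the following.
\begin{itemize}
\item[\rm(iv)] For each $i\geq1$, the sum $\sum_{k\geq0}t_k^{(i)}(1)$ is a rational multiple of $\sum_{k\geq0}t_k(1)$.
\end{itemize}
\end{thm}
\pf Theorem~\ref{thm:higher} shows that (ii) implies (iii), and (iii) clearly implies (i).

Assume (i), and suppose that $\omega_i\notin\Q w$ for some $i$. By Lemma~\ref{lem:modp},
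\[
L_p(w)\equiv L_p(\omega_i)\equiv0\pmod p
\]
for all large $p$. If $1$ were a linear combination of $w$ and $\omega_i$, then $p\mid L_p(1)$ for all large $p$, contrary to Lemma~\ref{lem:elkies}.
So $1,w,\omega_i$ form a basis of the rational polynomials of degree at most $2$. For large $p$ they also form a basis over $\Z_p$.
By Lemma~\ref{lem:elkies}, we can choose such a $p$ with $p\mid L_p(1)$. Then $L_p$ vanishes modulo $p$ on this basis, and by \eqref{eq:tele}
it does so on all of $\Z_p[k]$. But $L_p(1-k^{p-1})\equiv c_0=1\pmod p$. This contradiction proves (ii).

Let $|z|<1$. The map $F\mapsto\sum_kF(k)c_k$ kills $\nabla\Q[k]$ by \eqref{eq:tele}. By Lemma~\ref{lem:chud}, it is injective on the rational polynomials of
degree at most $2$. Hence (ii) and (iv) are equivalent.
\qed

\noindent{\it Remark.} The proof needs (i) only for infinitely many primes of each of the two kinds in Lemma~\ref{lem:elkies}.
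Lam and Litt \cite{LL} make a similar use of Elkies' theorem in their study of integral solutions of differential equations.
\medskip

Condition (i) is often a matter of symmetry. The following family allows arbitrary mixtures of bases.

\begin{cor}
Let $e_d$ be integers indexed by a finite set of positive integers $d$, with $\sum_de_d=3$. Put $e=\sum_dde_d$, let $c\equiv e\pmod2$, and let
\[
S_n(q)=\sum_{k=0}^{n-1}(-1)^k[4k+1]q^{ck^2+(c+e-4)k/2}\prod_d\left(\frac{(q^d;q^{2d})_k}{(q^{2d};q^{2d})_k}\right)^{e_d}.
\]
If $n>1$ is prime to $6\prod_dd$, then $S_{Mn}(q)\equiv S_n(q)S_M(q^{n^2})\pmod{\Phi_n(q)^3}$ for all $M\geq1$.
\end{cor}
\pf The summand is a term of order $1$ with $z=-1$ and $t_0(q)=1$. Let $\zeta$ have large prime order $p=2J+1$.
The terms with $J<k<p$ vanish at $\zeta$. For $k\leq J$ we have $(\zeta;\zeta^2)_k/(\zeta^2;\zeta^2)_k=(-1)^k\zeta^{k^2}{J\brack k}_{\zeta^2}$, and therefore
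\[
t_k(\zeta)=\frac{\zeta^{-2k}-\zeta^{2k+1}}{1-\zeta}\,\zeta^{(c+e)k(k-J)}\prod_d{J\brack k}_{\zeta^{2d}}^{e_d}.
\]
This changes sign under $k\mapsto J-k$, so (i) holds. The case $M=1$ of (iii) identifies $\Lambda_n(q)$.
\qed

Combining Theorems~\ref{thm:main} and \ref{thm:closed}, we obtain an explicit form of (iii).

\begin{cor}
Let $t_k(q)$ be as in Theorem~{\rm\ref{thm:main}}, and let $\lambda,\rho$ be as in Theorem~{\rm\ref{thm:closed}}.
If $S_p(q)\equiv\pm\rho(q)q^\lambda[p]\pmod{\Phi_p(q)^2}$ for all large primes $p$, then for all good $n>1$ and all $M\geq1$,
\[
S_{Mn}(q)\equiv\varepsilon(n)\,q^{\lambda(1-n^2)}\frac{\rho(q)}{\rho(q^{n^2})}\,\frac{[n^2]}{n}\,S_M(q^{n^2})\pmod{\Phi_n(q)^3}.
\]
\end{cor}

For example, the term $t_k(q)=(-1)^k[3k+1](q;q^2)_k^3/(q;q)_k^3$ has $z=-8$, and its series diverges.
Guo \cite{Guo} proved that $S_n(q)\equiv(-1)^{(n-1)/2}q^{(n-1)^2/4}[n]$ modulo $\Phi_n(q)^3$ for odd $n>1$.
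Using this only modulo $\Phi_n(q)^2$, we find that for $n>1$ prime to $6$,
\[
S_{Mn}(q)\equiv(-1)^{(n-1)/2}q^{(1-n^2)/4}\,\frac{[n^2]}{n}\,S_M(q^{n^2})\pmod{\Phi_n(q)^3}.
\]

\section{Proof of \eqref{eq:guil5}\label{sec:guil}}

Since $(1+q)/(1+q^{2k+1})=(-q;q^2)_k/(-q^3;q^2)_k$, the summand \eqref{eq:guil} is a term of order $2$ with $z=-1/4$.
Its good primes are those greater than $5$. We use a $q$-version of a WZ pair of Guillera \cite{Gui}; see \cite{Au} for the general construction of such pairs.

In this section $\br x=q^x-q^{-x}$ and $\br x_k=\prod_{i<k}\br{x+i}$. For integers $k,y\geq0$ put
\begin{align*}
K(k,y)&=(-1)^k\frac{\br{\frac12}_k^6\br{\frac12}_y^4}{\br1_{2k}\br1_{k+y}^4},\qquad
F(k,y)=K(k,y)\br{2k}\br{k+2y+\tfrac12},\\
G(k,y)&=K(k,y)\left(\br{k+y}\br{2k+y+\tfrac12}+\frac{\br{k+\frac12}^3}{\br{2k+1}}\right).
\end{align*}
Then $t_k(q)=(1+q)q^{1/2}G(k,0)/(1-q)^2$, and
\begin{align}
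F(k+1,y)-F(k,y)=G(k,y+1)-G(k,y). \label{eq:wz}
\end{align}
Indeed, with $u=y+\frac12$, $v=k+y+1$ and $c=v-u$, equation \eqref{eq:wz} becomes
\[
\br v^4\left(\br u\br{2u-v}+\frac{\br c^3}{\br{2c}}\right)-\br u^4\left(\br v\br{2v-u}+\frac{\br c^3}{\br{2c}}\right)
=\frac{\br c^6\br{u+v}}{\br{2c}}.
\]
This follows from two identities, which are checked by expanding:
\begin{align*}
\br v^3\br{2u-v}-\br u^3\br{2v-u}&=-\br c^3\br{u+v},\\
\br v^4-\br u^4-\br c^3\br{u+v}&=\br u\br v\br{2c}\br{u+v}.
\end{align*}

\begin{lem}\label{lem:guilpure}
The term \eqref{eq:guil} is pure.
\end{lem}
\pf Let $q=e^h$, and let $K_0$ be the limit of $K$ as $h\to0$. We can write
\[
G=4h^2K_0\sum_{i\geq0}P_i(k,y)h^i,\qquad F=4h^2K_0\,k\sum_{i\geq0}Q_i(k,y)h^i
\]
with $P_i,Q_i\in\Q[k,y]$. By \eqref{eq:wz}, each pair $(P_i,Q_i)$ lies in the kernel of
\begin{align*}
\mathcal L(P,Q)={}&(y+\tfrac12)^4P(k,y+1)-(k+y+1)^4P(k,y)\\
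&+\tfrac14(k+\tfrac12)^5Q(k+1,y)+k(k+y+1)^4Q(k,y).
\end{align*}
For $g\in\Q[k,y]$, the two differences of $k(k+y)^4gK_0$ give a {\it trivial} solution
\begin{align*}
P&=-\tfrac14(k+\tfrac12)^5g(k+1,y)-k(k+y)^4g(k,y),\\
Q&=(y+\tfrac12)^4g(k,y+1)-(k+y)^4g(k,y),
\end{align*}
for which $P(k,0)=\nabla g(k,0)$. So it suffices to show that every polynomial solution is a constant multiple of $(P_0,Q_0)$ plus a trivial one.

The leading forms of $P_0$ and $Q_0$ are $A=\frac12(5k^2+6ky+2y^2)$ and $B=2(k+2y)$. With $\Delta=k(k^2+2ky+2y^2)$ we have
\[
(k+y)^4-y^4=\tfrac12\Delta B,\qquad \tfrac14k^5+k(k+y)^4=\tfrac12\Delta A.
\]
Let $\deg P\leq d+2$ and $\deg Q\leq d+1$, and let $\bar P,\bar Q$ be the parts of these degrees.
The part of $\mathcal L(P,Q)$ of degree $d+6$ is $\frac12\Delta(A\bar Q-B\bar P)$. For a solution we thus have $(\bar P,\bar Q)=\mu\,(A,B)$,
where $\mu$ is a form of degree $d$, and $\mu=0$ if $d<0$. If $d=0$, subtracting $\mu\,(P_0,Q_0)$ lowers the degrees.

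Let $d\geq1$. The pair $(P-\mu P_0,Q-\mu Q_0)$ has lower degrees, so the part of degree $d+5$ of its image is divisible by $\Delta$.
The same is then true of $\mathcal L(\mu P_0,\mu Q_0)$, whose part of degree $d+5$ is
\[
y^4A\,\frac{\partial\mu}{\partial y}+\frac14k^5B\,\frac{\partial\mu}{\partial k}.
\]
On the three lines $k=0$ and $k=(-1\pm\sqrt{-1})y$ we have $\frac14k^5B=ky^3A$. By Euler's identity, the last display is therefore
congruent to $d\,y^3A\mu$ modulo $\Delta$. As $y^3A$ is prime to $\Delta$, we get $\Delta\mid\mu$.
Subtracting the trivial solution with $g=-2\mu/\Delta$ lowers the degrees, and induction completes the proof.
\qed

\begin{thm}
For the term \eqref{eq:guil}, congruence \eqref{eq:guil5} holds for all $M\geq1$ and all $n>1$ with $\gcd(n,30)=1$.
\end{thm}
\pf Let $n=2J+1$ and $q=\zeta e^h$, where $\zeta$ has order $n$. For $J<k<n$ we have $G(k,0)=O(h^5)$.
Summing \eqref{eq:wz} over $0\leq k,y\leq J$ gives
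\[
\sum_{k=0}^JG(k,0)=\sum_{k=0}^JG(k,J+1)-\sum_{y=0}^JF(J+1,y).
\]
On the right, all terms except $G(J,J+1)$ and $F(J+1,J)$ are $O(h^4)$.
At $h=0$ we have $\br{\frac12}_J=(-1)^J\br1_J$ and $\br1_{2J}=(-1)^J\br1_J^2$, so $K(J,J)=1+O(h)$.
Also $\br{cn}=2cnh+O(h^3)$ for $c\in\frac12\Z$. It follows that
\[
G(J,J+1)=\tfrac{13}{128}(2nh)^2+O(h^3),\qquad F(J+1,J)=-\tfrac{3}{128}(2nh)^2+O(h^3).
\]
Hence
\begin{align}
S_n(q)\equiv\tfrac12(1+q)q^{(n+1)/2}[n]^2\pmod{\Phi_n(q)^3}. \label{eq:guil3}
\end{align}
By Lemma~\ref{lem:guilpure}, Theorem~\ref{thm:closed} applies with $\lambda=\frac12$ and $\rho(q)=(1+q)/2$.
Comparing its case $M=1$ with \eqref{eq:guil3} gives $\varepsilon(n)=1$.
\qed

\section{Open problems}

The passage from divisibility to purity rests on Lemma~\ref{lem:elkies}. We know no substitute for it when $m\geq2$.

\begin{prob}
Let $t_k(q)$ be a term of order $m\geq2$ such that $\Phi_p(q)^m$ divides $S_{Mp}(q)$ for all $M$ and all large primes $p$. Must it be pure?
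\end{prob}

Our method excludes the primes dividing $z-1$. These can behave differently: in \eqref{eq:gzeng} we have $z=-4$, and the sum vanishes when $5\mid n$.

\begin{prob}
For a pure term, describe $\Omega_\zeta(h)$ when the order of $\zeta$ has a prime factor dividing the numerator of $z-1$.
\end{prob}

Au \cite{Au} points out that WZ methods have produced no $q$-analogue of Ramanujan's series with $s=\frac14$, $z=99^{-4}$ and $a+bk=1103+26390k$.
By Theorem~\ref{thm:main}, a deformation of it satisfying \eqref{eq:hyp} exists in our class exactly when the following question has a positive answer.

\begin{prob}
Is the summand of this series the value at $q=1$ of a pure term?
\end{prob}

\end{document}
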